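\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Inn}{\overline{\mathrm{Inn}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Almost central unitaries and the automorphism group]{Almost central unitaries and the automorphism group of a simple tracially AI algebra}
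\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a unital, separable, amenable, simple $C^*$-algebra which satisfies the Universal Coefficient Theorem and is purely infinite or tracially AI. Ng and Ruiz identified the topological group $\Inn(A)/\Inn_0(A)$ with an inverse limit of discrete quotients of $K_1(A)$. We give a short proof which uses no classification theory and treats the two cases together. The almost central unitaries that are needed are first built in $\K\otimes A$ from a Kasparov module, and are then moved into $A$ by excising a pure state.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about automorphism groups of simple amenable $C^*$-algebras has been deduced from the existence and uniqueness theorems of the Elliott classification program. Our aim is to show that one such result, the main theorem of Ng and Ruiz in \cite{NR}, has a direct proof from classical tools.

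For a unital $C^*$-algebra $A$, let $\Inn(A)$ and $\Inn_0(A)$ be the closures of $\{\Ad u: u\in U(A)\}$ and $\{\Ad u: u\in U_0(A)\}$ in $\mathrm{Aut}(A)$, with the topology of pointwise norm convergence. If $G$ is a subgroup of $K_0(A)$ containing $[1_A]$, put
\[
H(G)=H_{[1_A]}(G,K_1(A))=\{\gamma([1_A]) : \gamma\in\Hom(G,K_1(A))\}.
\]
This subgroup of $K_1(A)$ decreases as $G$ increases. By an \emph{exhaustion} of $K_0(A)$ we mean an increasing sequence of finitely generated subgroups which contain $[1_A]$ and have union $K_0(A)$. Property (C) of Ng and Ruiz (Definition \ref{def:C}) asks that, for large $G$, unitaries with class in $H(G)$ be homotopic to almost central ones. Their result consists of the next two statements \cite[Theorems 2.6, 2.7 and 3.1]{NR}, and we prove both.

\bigskip

\noindent\textbf{Theorem \ref{thm:iso}.} \ \emph{Suppose that $A$ is unital and separable and has Property (C), and let $\{G_n\}$ be an exhaustion of $K_0(A)$. Then $\Inn(A)/\Inn_0(A)$ embeds as a closed subgroup of the inverse limit of the discrete groups $K_1(A)/H(G_n)$. If $U(A)\to K_1(A)$ is onto, the embedding is an isomorphism of topological groups}
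\[
\frac{\Inn(A)}{\Inn_0(A)}\cong\varprojlim\frac{K_1(A)}{H(G_n)}.
\]

\bigskip

\noindent\textbf{Theorem \ref{thm:C}.} \ \emph{Property (C) holds for every unital, separable, amenable, simple $C^*$-algebra which satisfies the Universal Coefficient Theorem and is purely infinite or tracially AI.}

\bigskip

Elliott and R{\o}rdam \cite{ER} had earlier computed this quotient for simple AT algebras of real rank zero. In the general case, nearly all of the difficulty lies in the second theorem. Ng and Ruiz use classification to write $A$ as an inductive limit. They construct an almost multiplicative map $A\otimes C(S^1)\to A$ by an existence theorem, and compare its restriction to $A$ with the identity by a uniqueness theorem. In the tracially AI case this requires control of total $K$-theory, traces, $U(A)/CU(A)$ and exponential length. Their sequel \cite{NR2} uses Lin's Bott maps to reach a larger class of $\mathcal Z$-stable algebras, which we do not treat. More general existence and uniqueness theorems are now available \cite{GLN,CGSTW}, but a proof that quotes them still rests on the classification machinery.

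The proof below uses no such theorem, no inductive limit decomposition, and no invariant besides $K_0$ and $K_1$. Fix an irreducible representation $\sigma$ of $A$ on $\HH$. First, the exponential of the operator in a Kasparov module gives a unitary in $1+\K(\HH)\otimes A$ which has the required class and almost commutes with $\sigma(A)\otimes 1$. Second, an explicit formula gives a $*$-homomorphism
\[
\K(\HH)\otimes A\longrightarrow \ell^\infty(A)/c_0(A)
\]
which is an $A$-bimodule map and preserves $K_1$-classes. It carries the unitary to an almost central one. Apart from the Universal Coefficient Theorem and standard $K$-theory, the inputs are the absorption theorems of Voiculescu \cite{V} and Kasparov \cite{K} and the excision theorem of Akemann, Anderson and Pedersen \cite{AAP}.

Both steps have precedents. The description of $KK$-classes by elements almost commuting with an absorbing representation is a form of Paschke duality \cite{P}, developed by Dadarlat, Willett and Wu \cite{DWW} and by Willett and Yu \cite{WY2}. Lemma \ref{lem:KK} is the easy direction of that description. The use of an excised pure state to implement maps in a small part of $A$ is familiar from the work of Matui and Sato \cite{MS} and of Kirchberg and R{\o}rdam \cite{KR}. Realizing $KK$-classes in a tracially negligible part of an algebra is central to \cite{S,CGSTW}. What we add is the observation that these ideas, combined in the bimodule map above, give Property (C) directly.

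Section \ref{sec:inn} proves Theorem \ref{thm:iso}, by a condensed form of the argument of \cite[Section 2]{NR}. Section \ref{sec:C} contains the new proof of Theorem \ref{thm:C}. Section \ref{sec:aut} records the consequences for automorphism groups.

\section{The group of approximately inner automorphisms}\label{sec:inn}

\noindent We begin with notation and standard facts.

\begin{enumerate}
\item We write $[x,y]=xy-yx$ and $\K=\K(\ell^2)$. The letter $\F$ always stands for a finite subset of $A$, and $\epsilon$ for a positive number. Put
\[
\U(\F,\epsilon)=\{w\in U(A):\norm{[w,a]}<\epsilon\text{ for all }a\in\F\}.
\]

\item For a $C^*$-algebra $B$, let $B_\infty=\ell^\infty(B)/c_0(B)$, which contains $B$ as the constant sequences. For an abelian group $M$, let $M_\infty=\prod_k M/\bigoplus_k M$. By polar decomposition, a unitary $u\in 1+M_n(B_\infty)$ is represented by a sequence of unitaries $u_k\in1+M_n(B)$. Since close unitaries are homotopic, $[u]\mapsto([u_k])_k$ is a well-defined homomorphism
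\[
\kappa:K_1(B_\infty)\to K_1(B)_\infty .
\]
If $B$ is stable, then $\kappa$ is an isomorphism. Indeed, in that case $K_*(\ell^\infty(B))=\prod_k K_*(B)$ by \cite[Proposition 2.7.12]{WY}, while $K_*(c_0(B))=\bigoplus_k K_*(B)$, and the six-term sequence gives the claim.

\item We use only the following part of the Universal Coefficient Theorem (UCT) \cite{RS}. If $A$ satisfies the UCT and $B$ is separable, then every homomorphism $K_0(A)\to K_1(B)$ is induced by an element of $KK^1(A,B)$.
\end{enumerate}

The first lemma shows where the groups $H(G)$ come from.

\begin{lemma}\label{lem:necessary}
Let $A$ be unital and separable, and let $G$ be a finitely generated subgroup of $K_0(A)$ containing $[1_A]$. There are $\F$ and $\epsilon$ such that $[w]\in H(G)$ for all $w\in\U(\F,\epsilon)$.
\end{lemma}

\begin{proof}
Otherwise there are unitaries $w_k\in A$ with $[w_k]\notin H(G)$ which define a unitary $w\in A_\infty$ commuting with $A$. The formula
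\[
[p]\mapsto\kappa\big([\,p(w\otimes1_n)+1-p\,]\big),
\]
for projections $p\in M_n(A)$, defines a homomorphism $K_0(A)\to K_1(A)_\infty$. Its restriction to $G$ lifts to a sequence of homomorphisms $\gamma_k:G\to K_1(A)$. To see this, take a finite presentation of $G$ and lift the images of the generators; the relations then hold in all but finitely many coordinates. Evaluating at $[1_A]$ gives $[w_k]=\gamma_k([1_A])\in H(G)$ for large $k$, a contradiction.
\end{proof}

Property (C) is a converse to this lemma.

\begin{definition}[{\cite[Definition 2.5]{NR}}]\label{def:C}
A unital $C^*$-algebra $A$ has \emph{Property (C)} if, given $\F$ and $\epsilon$, one can find a finitely generated subgroup $G$ of $K_0(A)$ containing $[1_A]$ such that each $u\in U(A)$ with $[u]\in H(G)$ is homotopic in $U(A)$ to an element of $\U(\F,\epsilon)$.
\end{definition}

\begin{theorem}\label{thm:iso}
Suppose that $A$ is unital and separable and has Property (C), and let $\{G_n\}$ be an exhaustion of $K_0(A)$. Then $Q=\Inn(A)/\Inn_0(A)$ embeds as a closed subgroup of $L=\varprojlim K_1(A)/H(G_n)$. If $U(A)\to K_1(A)$ is onto, the embedding is an isomorphism of topological groups $Q\cong L$.
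\end{theorem}

\begin{proof}
We claim that the natural homomorphisms $f:U(A)\to Q$ and $g:U(A)\to L$ induce the same group topology on $U(A)$. A neighbourhood base at the identity of $Q$ is given by the images of the open sets
\[
\{\alpha\in\Inn(A):\norm{\alpha(a)-a}<\epsilon\text{ for all }a\in\F\}.
\]
Such an open set meets the coset $\Ad u\circ\Inn_0(A)$ if and only if it contains $\Ad(uv)$ for some $v\in U_0(A)$. So this base pulls back under $f$ to the sets $\U(\F,\epsilon)U_0(A)$. The standard base at the identity of $L$ pulls back under $g$ to the sets $N_n=\{u:[u]\in H(G_n)\}$. By Lemma \ref{lem:necessary}, each $N_n$ contains some $\U(\F,\epsilon)U_0(A)$. By Property (C), each $\U(\F,\epsilon)U_0(A)$ contains some $N_n$, because every finitely generated subgroup of $K_0(A)$ lies in some $G_n$. This proves the claim.

Since $Q$ and $L$ are Hausdorff, it follows that $f(u)\mapsto g(u)$ is a well-defined isomorphism of topological groups from $f(U(A))$ onto $g(U(A))$. As $f(U(A))$ is dense in $Q$, the group $Q$ is abelian. It is also Polish, being the quotient of a Polish group by a closed normal subgroup. Thus $Q$ and $L$ are both complete, and the isomorphism extends to one from $Q$ onto the closure of $g(U(A))$. If $U(A)\to K_1(A)$ is onto, this closure is $L$.
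\end{proof}

\section{Simple $C^*$-algebras with Property (C)}\label{sec:C}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:C}
Property (C) holds for every unital, separable, amenable, simple $C^*$-algebra which satisfies the UCT and is purely infinite or tracially AI.
\end{theorem}

We need just two facts about a unital simple $C^*$-algebra $A$ which is purely infinite or tracially AI.

\begin{enumerate}
\item[(A)] Given $\F$, $\epsilon$ and a nonzero $d\in A_+$, there are a projection $p\in A$, a sub-$C^*$-algebra $I\subseteq A$ with unit $p$ and with $K_1(I)=0$, and $v\in A$ such that
\[
v^*v=1-p,\qquad vv^*\in\overline{dAd},
\]
and such that $\norm{[p,a]}<\epsilon$ and $\dist(pap,I)<\epsilon$ for all $a\in\F$.

\item[(B)] The map $U(A)/U_0(A)\to K_1(A)$ is bijective.
\end{enumerate}

For a tracially AI algebra, (A) is contained in the definition \cite[Definition 2.2]{L}, in which $I$ is a finite direct sum of algebras $M_n$ and $M_n(C([0,1]))$. For a purely infinite algebra, choose $x$ with $x^*dx=1$ and take $p=0$, $I=0$ and $v=d^{1/2}x$. Fact (B) is \cite[Theorem 1.9]{C} in the purely infinite case. It also holds for all unital algebras of stable rank one \cite[Theorem 2.10]{R}, and these include the simple tracially AI algebras \cite[Theorem 4.5]{L}.

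Call a unital representation $\sigma$ of $A$ on a separable Hilbert space $\HH$ \emph{ample} if $\sigma(a)$ is compact only for $a=0$. For any $C^*$-algebra $B$, we regard $\sigma(a)\otimes1$ as a multiplier of $\K(\HH)\otimes B$. Let $\U_\sigma(\F,\epsilon;B)$ be the set of unitaries $w\in1+\K(\HH)\otimes B$ such that
\[
\norm{[w,\sigma(a)\otimes1]}<\epsilon\quad\text{for all }a\in\F .
\]
We identify $K_1(B)$ with $K_1(\K(\HH)\otimes B)$ by means of $b\mapsto e\otimes b$, where $e$ is any rank one projection.

Theorem \ref{thm:C} follows from the next two propositions. Amenability and the UCT are used only in the first.

\begin{proposition}\label{prop:stable}
Let $A$ be a unital, separable, amenable $C^*$-algebra satisfying the UCT, with an ample representation $\sigma$. Given $\F$ and $\epsilon$, there is a finitely generated subgroup $G$ of $K_0(A)$ containing $[1_A]$ such that every element of $H(G)$ is the class of a unitary in $\U_\sigma(\F,\epsilon;A)$.
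\end{proposition}

\begin{proposition}\label{prop:transfer}
Let $A$ be a unital, separable $C^*$-algebra satisfying \textup{(A)} and \textup{(B)}, with an irreducible representation $\sigma$ on $\HH$. There is a $*$-homomorphism $\Phi:\K(\HH)\otimes A\to A_\infty$ such that
\begin{enumerate}
\item $a\Phi(z)=\Phi((\sigma(a)\otimes1)z)$ and $\Phi(z)a=\Phi(z(\sigma(a)\otimes1))$ for all $a\in A$ and $z\in\K(\HH)\otimes A$;
\item $\kappa(\Phi_*(x))=(x,x,\dots)$ for all $x\in K_1(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $A$ is finite dimensional, every unitary is homotopic to $1$ and there is nothing to prove. Otherwise, take an irreducible representation $\sigma$. It is ample, since $A$ is simple, unital and infinite dimensional. Given $\F$ and $\epsilon$, take $G$ from Proposition \ref{prop:stable} and $\Phi$ from Proposition \ref{prop:transfer}.

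Let $u\in U(A)$ with $[u]\in H(G)$, and choose $w\in\U_\sigma(\F,\epsilon;A)$ with $[w]=[u]$. Represent the unitary $1+\Phi(w-1)$ by unitaries $w_k\in A$. By (1),
\[
\limsup_{k\to\infty}\norm{[w_k,a]}=\norm{\Phi([w,\sigma(a)\otimes1])}<\epsilon\qquad(a\in\F).
\]
By (2), $[w_k]=[u]$ in $K_1(A)$ for large $k$. So for large $k$ the unitary $w_k$ lies in $\U(\F,\epsilon)$, and it is homotopic to $u$ by (B).
\end{proof}

\subsection{Proof of Proposition \ref{prop:stable}: Unitaries from Kasparov modules}

We recall the two absorption theorems. Let $A$ be unital and separable, with an ample representation $\sigma$ on $\HH$.

\smallskip

\emph{Voiculescu's theorem} \cite{V}. If $\sigma'$ is an ample representation on $\HH'$, there are unitaries $V_n:\HH'\to\HH$ with $\norm{V_n\sigma'(a)V_n^*-\sigma(a)}\to0$ for all $a\in A$.

\smallskip

\emph{Kasparov's theorem} \cite[Theorem 6]{K}. Suppose that $A$ is amenable and $B$ is separable, and let $\rho$ be a unital representation of $A$ on the Hilbert $B$-module $\HH\otimes B$. There is a unitary $W:(\HH\otimes B)\oplus(\HH\otimes B)\to\HH\otimes B$ such that
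\[
W\big(\rho(a)\oplus(\sigma(a)\otimes1)\big)W^*-\sigma(a)\otimes1\in\K(\HH)\otimes B\qquad(a\in A).
\]

We first treat homomorphisms defined on all of $K_0(A)$, allowing any coefficient algebra.

\begin{lemma}\label{lem:KK}
Let $A$ and $\sigma$ be as in Proposition \ref{prop:stable}, let $B$ be a $C^*$-algebra, and let $\gamma:K_0(A)\to K_1(B)$ be a homomorphism. For all $\F$ and $\epsilon$, there is $w\in\U_\sigma(\F,\epsilon;B)$ with $[w]=\gamma([1_A])$.
\end{lemma}

\begin{proof}
Since $K_0(A)$ is countable, countably many unitaries represent the values of $\gamma$, and countably many homotopies witness its additivity. Hence $\gamma$ factors through $K_1$ of a separable subalgebra of $B$, and we may assume that $B$ is separable.

By the UCT, $\gamma$ is induced by an odd Kasparov module $(E,\rho,2T-1)$. After compressing by $\rho(1)$, we may assume that $\rho$ is unital. Thus $E$ is a countably generated Hilbert $B$-module, and $T$ is a self-adjoint operator on $E$ for which $T^2-T$ and all $[T,\rho(a)]$ are compact. Add the degenerate module $(\HH\otimes B,\sigma\otimes1,-1)$. Since $E\oplus(\HH\otimes B)\cong\HH\otimes B$ by the stabilization theorem \cite[Theorem 2]{K}, we may then take $E=\HH\otimes B$. Adding it once more and applying Kasparov's theorem, we may also take $\rho=\sigma\otimes1$.

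Put $J=\K(\HH)\otimes B$. The map $\gamma$ induced by the module is the exponential map of the extension with Busby invariant $a\mapsto T\rho(a)+J$ (see \cite[Sections 17.6 and 23.1]{B}). Therefore
\[
\gamma([1_A])=[\exp(2\pi iS)]\quad\text{for every self-adjoint }S\in T+J .
\]
(The opposite sign convention only replaces this unitary by its adjoint.) Let $(e_n)$ be an approximate unit of $J$ which is quasicentral for $\rho(A)$, and put $S_n=(1-e_n)T(1-e_n)\in T+J$. For $a\in A$ we have $[T,\rho(a)]\in J$, so
\[
\norm{[S_n,\rho(a)]}\le2\norm{T}\norm{[e_n,\rho(a)]}+\norm{(1-e_n)[T,\rho(a)]}\longrightarrow0 .
\]
Since $\norm{[\exp(2\pi iS_n),\rho(a)]}\le2\pi\norm{[S_n,\rho(a)]}$, we can take $w=\exp(2\pi iS_n)$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Suppose that no $G$ works for $\F$ and $\epsilon$, and let $\{G_k\}$ be an exhaustion of $K_0(A)$. Then there are homomorphisms $\gamma_k:G_k\to K_1(A)$ such that $\gamma_k([1_A])$ is not the class of any element of $\U_\sigma(\F,\epsilon;A)$. Put $D=\K\otimes A$. Each element of $K_0(A)$ lies in all but finitely many $G_k$, so the $\gamma_k$ define a homomorphism
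\[
\gamma:K_0(A)\longrightarrow K_1(A)_\infty=K_1(D)_\infty\xrightarrow{\ \kappa^{-1}\ }K_1(D_\infty).
\]
Lemma \ref{lem:KK} gives $w\in\U_\sigma(\F,\epsilon;D_\infty)$ with $[w]=\gamma([1_A])$.

Consider the $*$-homomorphism
\[
\K(\HH)\otimes D_\infty\to(\K(\HH)\otimes D)_\infty,\qquad t\otimes(d_k)_k\mapsto(t\otimes d_k)_k .
\]
It respects left and right multiplication by $\sigma(a)\otimes1$. It is also compatible with $\kappa$, as one sees on a corner $e\otimes D_\infty$. Hence the image of $w$ is represented by unitaries $w_k$ which, for large $k$, lie in $\U_\sigma(\F,\epsilon;D)$ and have class $\gamma_k([1_A])$. Fix such a $k$.

Since $\K(\HH)\otimes D=\K(\HH\otimes\ell^2)\otimes A$, we have $w_k\in\U_{\sigma'}(\F,\epsilon;A)$ for the ample representation $\sigma'=\sigma\otimes1_{\ell^2}$. Let $V_n$ be as in Voiculescu's theorem. For large $n$, the unitary $(V_n\otimes1)w_k(V_n\otimes1)^*$ lies in $\U_\sigma(\F,\epsilon;A)$. Its class is still $\gamma_k([1_A])$, a contradiction.
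\end{proof}

\subsection{Proof of Proposition \ref{prop:transfer}: Excising a pure state}

Let $A$ and $\sigma$ be as in Proposition \ref{prop:transfer}. Fix a unit vector $\xi\in\HH$, and let $\omega(a)=\langle\sigma(a)\xi,\xi\rangle$. The excision theorem \cite[Proposition 2.2]{AAP}, applied to the pure state $\omega$ on the separable algebra $A$, provides positive elements $h_k\in A$ of norm one such that
\begin{equation}\label{eq:excise}
\norm{h_k(a-\omega(a)1)h_k}\longrightarrow0\qquad(a\in A).
\end{equation}
The corner $(1-p)A(1-p)$ in (A) carries the $K_1$-classes of $A$. The next lemma moves this corner to a place where $A$ is compressed to the scalars by $\omega$.

\begin{lemma}\label{lem:v}
There is a partial isometry $v\in A_\infty$ such that
\begin{enumerate}
\item[(a)] the projection $q=v^*v$ commutes with $A$;
\item[(b)] $v^*av=\omega(a)q$ for all $a\in A$;
\item[(c)] $\kappa([1+v(u-1)v^*])=([u],[u],\dots)$ for all $u\in U(A)$.
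\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{\F_k\}$ be an increasing sequence of finite sets with dense union in $A$. Apply (A) to $\F_k$, $1/k$ and $d_k=(h_k-\frac12)_+\neq0$ to obtain $p_k$, $I_k$ and $v_k$. Let $p$ and $v$ be the elements of $A_\infty$ defined by $(p_k)$ and $(v_k)$. Then $q=1-p$, and (a) holds.

Let $r(t)=1/\max\{t,\frac12\}$. The element $h_kr(h_k)$ acts as a unit on $\overline{d_kAd_k}$, which contains $v_kv_k^*$. So $v_k=h_kr(h_k)v_k$, and since $\norm{r(h_k)}\le2$ we get
\[
\norm{v_k^*(a-\omega(a)1)v_k}\le4\norm{h_k(a-\omega(a)1)h_k}.
\]
Now (b) follows from \eqref{eq:excise}.

For (c), write $u=(pu+q)(qu+p)$. The element $pu$ is a unitary of $\prod I_k/\bigoplus I_k$, so it is represented by unitaries of the algebras $I_k$. As $K_1(I_k)=0$, we have $\kappa([pu+q])=0$, and hence $\kappa([qu+p])=([u],[u],\dots)$. Finally, $qu+p$ and $1+v(u-1)v^*$ have the same class in $K_1(A_\infty)$, because the unitary
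\[
\begin{pmatrix}v&1-vv^*\\ p&v^*\end{pmatrix}
\]
conjugates $\diag(qu+p,1)$ to $\diag(1+v(u-1)v^*,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
By (b), $(yv)^*(xv)=\langle\sigma(x)\xi,\sigma(y)\xi\rangle q$ for $x,y\in A$. Since $\xi$ is cyclic, the rule $\sigma(x)\xi\mapsto xv$ therefore defines a linear contraction $s:\HH\to A_\infty$. By continuity,
\begin{equation}\label{eq:s}
s(\zeta)^*s(\eta)=\langle\eta,\zeta\rangle q,\qquad s(\eta)q=s(\eta),\qquad a\,s(\eta)=s(\sigma(a)\eta)
\end{equation}
for all $\eta,\zeta\in\HH$ and $a\in A$. Let $\theta_{\eta,\zeta}$ be the rank one operator $\langle\,\cdot\,,\zeta\rangle\eta$. On the algebraic tensor product of the finite rank operators with $A$, define a linear map by
\[
\Phi(\theta_{\eta,\zeta}\otimes b)=s(\eta)\,b\,s(\zeta)^* .
\]
It preserves adjoints. It is multiplicative, since \eqref{eq:s} and (a) give
\[
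s(\eta)\,b\,s(\zeta)^*\,s(\eta')\,b'\,s(\zeta')^*
=\langle\eta',\zeta\rangle\,s(\eta)\,bqb'\,s(\zeta')^*
=\langle\eta',\zeta\rangle\,s(\eta)\,bb'\,s(\zeta')^* .
\]
Its domain is a union of $C^*$-algebras of the form $M_n(A)$. So $\Phi$ is contractive, and it extends to a $*$-homomorphism on $\K(\HH)\otimes A$.

The last identity in \eqref{eq:s} gives the first half of (1), and taking adjoints gives the second. By (B), each $x\in K_1(A)$ is the class of some $u\in U(A)$, and hence of $1+\theta_{\xi,\xi}\otimes(u-1)$. Since $s(\xi)=v$, we have $\Phi_*(x)=[1+v(u-1)v^*]$. So (2) follows from (c).
\end{proof}

\section{Consequences for the automorphism group}\label{sec:aut}

\begin{theorem}\label{thm:main}
Suppose that the unital, separable, amenable, simple $C^*$-algebra $A$ satisfies the UCT and is purely infinite or tracially AI. For every exhaustion $\{G_n\}$ of $K_0(A)$, there is an isomorphism of topological groups
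\[
\frac{\Inn(A)}{\Inn_0(A)}\cong\varprojlim\frac{K_1(A)}{H_{[1_A]}(G_n,K_1(A))}.
\]
In particular, $\Inn(A)/\Inn_0(A)$ is abelian and totally disconnected.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:iso}, Theorem \ref{thm:C} and (B).
\end{proof}

The theorem covers the unital simple AH algebras of bounded dimension growth. These are amenable and satisfy the UCT, and they are tracially AI by work of Gong (see \cite[Theorem 2.5]{L}).

\begin{corollary}
Let $A$ be as in Theorem \ref{thm:main}. If some homomorphism $K_0(A)\to\Z$ sends $[1_A]$ to $1$, then $\Inn(A)=\Inn_0(A)$.
\end{corollary}

\begin{proof}
Composing with arbitrary homomorphisms $\Z\to K_1(A)$ shows that $H(G_n)=K_1(A)$ for all $n$. So the inverse limit is trivial.
\end{proof}

This is the form in which the main theorem is applied to Furstenberg transformations in \cite[Theorem 4.5]{NR}. The description of $\mathrm{Aut}(A)/\Inn(A)$ given there is a separate consequence of classification, and we do not reprove it.

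\end{document}
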